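\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}

\begin{document}

\title{On the linearity of quasi-states in dimensions above one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Wheeler and Shakhmatov, every quasi-state on a compact Hausdorff space of covering dimension at most one is linear. We show that the converse fails in every higher dimension, even for Peano continua. Linearity already follows when the rational cohomological dimension is at most one, and it also holds on all hereditarily indecomposable compact spaces. We then prove the converse for Peano continua with finite first Betti number, and determine the coefficient groups for which cohomological dimension one forces linearity.
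\end{abstract}

\maketitle

\section{Introduction}

Given a compact Hausdorff space $X$, a \emph{quasi-state} on $X$ is a positive normalized functional on the algebra $C(X)$ of continuous real functions which is linear on each closed unital subalgebra generated by one function. A \emph{quasi-measure} (or \emph{topological measure}) is a regular additive set function which is defined only on the open and the closed subsets of $X$, and which need not be subadditive.

The problem of deciding when quasi-states are linear comes from the work of G.~Mackey and R.~Kadison on expectation values in quantum mechanics (see~\cite{A69}). J.~F.~Aarnes proved in~\cite{A91} that quasi-states correspond to quasi-measures, and found a non-linear quasi-state on the square. Many further examples on locally connected continua were constructed in~\cite{A93,A95,K96}, and non-linear quasi-states later became a tool in symplectic topology~\cite{EP06}.

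The known sufficient conditions for linearity come from dimension theory. R.~F.~Wheeler~\cite{W95} showed that every quasi-measure is a measure when $\operatorname{Ind}X\leq 1$, and D.~Shakhmatov weakened the hypothesis to $\dim X\leq 1$. A short proof of this \emph{Wheeler--Shakhmatov theorem} was given by D.~J.~Grubb and T.~LaBerge~\cite{GL99}. The theorem was extended to signed quasi-measures by Grubb~\cite{G00}, and recently to locally compact spaces by S.~V.~Butler~\cite{Bu26}, in both cases under the same bound on the dimension. These results leave open whether the bound is necessary: does every compact space of dimension at least two carry a non-linear quasi-state?

In this paper we answer this question negatively, and replace covering dimension in the Wheeler--Shakhmatov theorem by rational cohomological dimension. We know of no earlier example of a compact space of dimension greater than one on which all quasi-states are linear. We consider only positive functionals and compact spaces. The results are summarized in Table~\ref{tab:summary}.

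In Sections~\ref{sec:bands} and~\ref{sec:rational} we prove that all quasi-states on $X$ are linear if $\dim_\Q X\leq 1$. This applies to the Pontryagin surfaces, and by a theorem of A.~N.~Dranishnikov~\cite{D05} it yields Peano continua of every dimension with only linear quasi-states. The proof uses a circle-valued function to cover $X$ many times by bands. Although the bands overlap, the sum of their quasi-measures does not change when they are deformed. Moving each band off one of three given closed sets then gives subadditivity.

Section~\ref{sec:hi} proves linearity for hereditarily indecomposable spaces by a different argument. R.~H.~Bing's continua~\cite{Bi51} then show that linearity is compatible with large cohomological dimension for all coefficient groups at once. The argument rests on the fact that intersecting components of level sets are nested in such a space, which was used for another purpose by M.~Levin and Y.~Sternfeld~\cite{LS96}.

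The remaining sections construct non-linear quasi-states from families of pairwise intersecting continua. In Section~\ref{sec:linked} we show that, on a space with vanishing first cohomology, all two-valued quasi-measures are measures exactly when the space is hereditarily unicoherent. For locally connected continua, the role of first cohomology is due to F.~F.~Knudsen~\cite{K96}, and the description by maximal linked families is due to {\O}.~Johansen and A.~B.~Rustad~\cite{JR03}. In Section~\ref{sec:peano} we adapt Aarnes's original example to prove the converse of the Wheeler--Shakhmatov theorem for Peano continua with finite first Betti number. Section~\ref{sec:torsion} shows that the condition $\dim_G X\leq 1$ forces linearity if and only if $G$ is not a torsion group. We do not obtain a characterization of linearity that covers all compact spaces.

\begin{table}
\begin{tabular}{p{0.31\textwidth}p{0.42\textwidth}l}
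\toprule
Hypothesis on $X$ & Conclusion & \\
\midrule
$\dim_\Q X\leq 1$ & All quasi-states are linear. & Theorem~\ref{thm:rational}\\[.4em]
Hereditarily indecomposable & All quasi-states are linear. & Theorem~\ref{thm:hi}\\[.4em]
$H^1(X;G)=0$ for some $G\neq 0$ & All simple quasi-states are linear if and only if $X$ is hereditarily unicoherent. & Theorem~\ref{thm:acyclic}\\[.4em]
Peano continuum with finite first Betti number & All quasi-states are linear if and only if $\dim X\leq 1$. & Theorem~\ref{thm:peano}\\[.4em]
$\dim_G X\leq 1$ for every torsion group $G$ & Non-linear quasi-states can exist. & Proposition~\ref{prop:torsion}\\
\bottomrule
\end{tabular}
\medskip
\caption{Linearity of quasi-states on a compact Hausdorff space $X$.}
\label{tab:summary}
\end{table}

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a non-empty compact Hausdorff space and maps are continuous. Inequalities between functions, including strict ones, are meant to hold at every point. A \emph{continuum} is a non-empty compact connected Hausdorff space. A \emph{Peano continuum} is a locally connected metrizable continuum, or equivalently a Hausdorff image of $[0,1]$.

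A \emph{quasi-state} on $X$ is a function $\zeta\colon C(X)\to\R$ such that $\zeta(1)=1$, such that $\zeta(f)\geq 0$ for $f\geq 0$, and which is linear on $\{\theta\circ f\mid \theta\in C(\R)\}$ for each $f\in C(X)$. A \emph{quasi-measure} assigns a number $\mu(A)\in[0,1]$ to each open or closed set $A\subseteq X$ so that:
\begin{enumerate}
\item $\mu(A)+\mu(X\setminus A)=1$,
\item $\mu(F)\leq\mu(F')$ for closed sets $F\subseteq F'$,
\item $\mu(F\cup F')=\mu(F)+\mu(F')$ for disjoint closed sets $F,F'$,
\item $\mu(U)=\sup\{\mu(F)\mid F\subseteq U\text{ is closed}\}$ for open $U$.
\end{enumerate}
It follows that $\mu$ is monotone on its whole domain, that it is additive on disjoint open sets, and that $\mu(U)=\mu(F)+\mu(U\setminus F)$ whenever a closed set $F$ lies in an open set $U$. We say that $\mu$ \emph{is a measure} if it extends to a regular Borel measure. See~\cite{A91}, or Section~2 of~\cite{Bu26}, for the following.

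\begin{prop}\label{prop:rep}
Quasi-states $\zeta$ and quasi-measures $\mu$ on $X$ are in bijection, with
\[\zeta(f)=\int_0^\infty \mu(\{x\mid f(x)\geq t\})\,dt\qquad\text{for } f\geq 0.\]
Furthermore, $\zeta$ is linear if and only if $\mu$ is a measure, if and only if $\mu(U\cup V)\leq\mu(U)+\mu(V)$ for all open $U,V$. \qed
\end{prop}

The \emph{image} of $\zeta$ under a map $\pi\colon X\to Y$ is the quasi-state $g\mapsto\zeta(g\circ\pi)$, whose quasi-measure is $\mu\circ\pi^{-1}$. A quasi-state is \emph{simple} if $\zeta(\theta\circ f)=\theta(\zeta(f))$ for all $f$ and $\theta$. This is equivalent to $\mu$ taking only the values $0$ and $1$ (see~\cite{A93}).

We write $H^*$ for \v{C}ech cohomology and refer to Chapter~6 of~\cite{S66} for its properties. On compact pairs it commutes with direct limits of coefficient groups. The group $H^1(X;\Z)$ consists of the homotopy classes of maps $X\to\R/\Z$, and $H^1(X;\Q)=H^1(X;\Z)\otimes\Q$. A surjection $\pi\colon X\to Y$ of compact Hausdorff spaces is \emph{monotone} if its fibers are connected. In that case preimages of continua are continua, and $\pi^*\colon H^1(Y;G)\to H^1(X;G)$ is injective by the Vietoris--Begle theorem. By the same theorem, $\pi^*$ is bijective if in addition $H^1(\pi^{-1}(y);G)=0$ for all $y$.

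For an abelian group $G$, we have $\dim_G X\leq n$ if $H^{n+1}(X,A;G)=0$ for all closed $A\subseteq X$. This cohomological dimension is at most the covering dimension $\dim X$. On compact metrizable spaces, both dimensions satisfy the sum theorem for countable closed covers, and $\dim_G X\leq n$ holds exactly when every map from a closed subset of $X$ to $K(G,n)$ extends over $X$. Our references for dimension theory are~\cite{D05} and~\cite{E95}.

Each $f\in C(X)$ has a monotone--light factorization
\[X\xrightarrow{\ \pi_f\ }T_f\xrightarrow{\ \bar f\ }\R,\]
where $T_f$ is the compact Hausdorff space of connected components of level sets of $f$ (see Section~6.2 of~\cite{E89}). The map $\pi_f$ is monotone. The fibers of $\bar f$ are zero-dimensional, so $\dim T_f\leq 1$ by the theorem on dimension-lowering maps.

\section{Bands}\label{sec:bands}

In this section we fix a quasi-measure $\mu$ on $X$ and a map $u\colon X\to\R/\Z$. We regard each value $u(x)$ as a coset of $\Z$ in $\R$.

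\begin{defi}
For $a,b\in C(X)$ with $a<b\leq a+1$, define
\begin{align*}
L(b)&=\{x\in X\mid b(x)\in u(x)\},\\
B(a,b)&=\{x\in X\mid (\exists t\in u(x))\ a(x)<t<b(x)\},\\
w(a,b)&=\mu(B(a,b))+\mu(L(b)).
\end{align*}
We call $B(a,b)$ a \emph{band} and $w(a,b)$ its \emph{weight}.
\end{defi}

The set $L(b)$ is closed, the set $B(a,b)$ is open, and the two are disjoint.

\begin{lem}\label{lem:additive}
We have $w(a,a+1)=1$. Furthermore, $w(a,c)=w(a,b)+w(b,c)$ whenever $a<b<c\leq a+1$.
\end{lem}
\begin{proof}
The first claim holds because $B(a,a+1)=X\setminus L(a+1)$. For the second, the open interval from $a(x)$ to $c(x)$ contains at most one element of $u(x)$. Hence $B(a,c)$ is the disjoint union of the closed set $L(b)$ and the open sets $B(a,b)$ and $B(b,c)$, and therefore
\[\mu(B(a,c))=\mu(B(a,b))+\mu(L(b))+\mu(B(b,c)).\]
Now add $\mu(L(c))$ to both sides.
\end{proof}

A \emph{chain} from $a$ to $b$ is a sequence $a=a_0,a_1,\ldots,a_n=b$ in $C(X)$ with $n\geq 1$ and $0<a_{i+1}-a_i<1$ for all $i<n$. Its \emph{weight} is $\sum_{i<n}w(a_i,a_{i+1})$.

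\begin{lem}\label{lem:chain}
Any two chains from $a$ to $b$ have the same weight. If $a$ and $b$ are constants and $b-a>m$ for a positive integer $m$, then this weight is at least $m$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:additive}, inserting the average of two consecutive terms does not change the weight of a chain. We may therefore assume that the two chains have the same length $n$, and that their inner terms belong to
\[\Omega=\{(a_1,\ldots,a_{n-1})\in C(X)^{n-1}\mid (\forall i<n)\ 0<a_{i+1}-a_i<\tfrac12\},\]
where $a_0=a$ and $a_n=b$. The set $\Omega$ is convex, and it is open in the uniform topology because $X$ is compact.

The only summands that involve $a_i$ add up to
\[w(a_{i-1},a_i)+w(a_i,a_{i+1})=w(a_{i-1},a_{i+1}).\]
Thus two elements of $\Omega$ which differ in a single coordinate have the same weight. Every element of $\Omega$ has a neighborhood in $\Omega$ which is a product of balls, and the weight is constant on such a product. So the weight is locally constant on the connected set $\Omega$, and hence constant.

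For the second claim, use the chain $a,\ a+\frac12,\ a+1,\ \ldots,\ a+m,\ b'$ continued in any way to $b$, where $b'\leq b$ is a constant slightly larger than $a+m$. Its first $2m$ steps have total weight $m$ by Lemma~\ref{lem:additive}, and all weights are non-negative.
\end{proof}

\section{Spaces of rational dimension one}\label{sec:rational}

Let $F_1,F_2,F_3\subseteq X$ be closed sets with $F_1\cap F_2\cap F_3=\emptyset$. Their complements cover $X$, so there are non-negative $h_1,h_2,h_3\in C(X)$ with $h_1+h_2+h_3=1$ and $h_j=0$ on $F_j$. Define
\[v\colon F_1\cup F_2\cup F_3\to\R/\Z,\qquad
v(x)=\begin{cases}\Z&\text{if }x\in F_1\cup F_3,\\ h_1(x)+\Z&\text{if }x\in F_2.\end{cases}\]
This is well-defined and continuous, because $h_1=0$ on $F_1\cap F_2$ and $h_1=1$ on $F_2\cap F_3$. We call $v$ a \emph{nerve map} of the triple. The next proposition makes no assumption on the dimension of $X$.

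\begin{prop}\label{prop:three}
Let $v$ be a nerve map of $F_1,F_2,F_3$. If $mv$ extends to a map $X\to\R/\Z$ for some integer $m\geq1$, then every quasi-measure $\mu$ on $X$ satisfies
\[\mu(F_1)+\mu(F_2)+\mu(F_3)\leq 2.\]
\end{prop}
\begin{proof}
Let $u$ extend $mv$, and define bands using $u$. Set
\[p_0=0,\qquad p_1=mh_1,\qquad p_2=m(h_1+h_2),\qquad p_3=m.\]
For $j=1,2,3$ we have $0\leq p_j-p_{j-1}\leq m$ and
\begin{equation}\label{eq:lift}
p_{j-1}(x)=p_j(x)\in u(x)\qquad\text{for all }x\in F_j.
\end{equation}
Divide each of the three line segments from $p_{j-1}$ to $p_j$ in $C(X)$ into $m+1$ equal steps. This gives functions $0=q_0\leq q_1\leq\cdots\leq q_n=m$, where $n=3(m+1)$ and $q_{i+1}-q_i\leq m/(m+1)$. Choose $\eta>0$ with $(n+1)\eta<1/(m+1)$, and put
\[a_i=q_i+(i+1)\eta\qquad(0\leq i\leq n).\]
Then $a_0,\ldots,a_n$ is a chain from the constant $\eta$ to the constant $m+(n+1)\eta$. Its weight is at least $m$ by Lemma~\ref{lem:chain}.

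Suppose that the step from $q_i$ to $q_{i+1}$ belongs to the $j$-th segment, and let $x\in F_j$. By~\eqref{eq:lift}, the number $t=q_i(x)=q_{i+1}(x)$ belongs to $u(x)$, and
\[t<a_i(x)<a_{i+1}(x)<t+1.\]
Hence $x$ lies in neither $B(a_i,a_{i+1})$ nor $L(a_{i+1})$. The band is therefore contained in the complement of the two disjoint closed sets $F_j$ and $L(a_{i+1})$, which gives
\[w(a_i,a_{i+1})\leq 1-\mu(F_j).\]
Summing over all steps, we obtain
\[\frac{m}{m+1}\leq\sum_{j=1}^3\bigl(1-\mu(F_j)\bigr).\]
For every $k\geq 1$ the map $ku$ extends $kmv$, so the same inequality holds with $km$ in place of $m$. Letting $k\to\infty$ finishes the proof.
\end{proof}

\begin{thm}\label{thm:rational}
If $\dim_\Q X\leq 1$ then every quasi-state on $X$ is linear.
\end{thm}
\begin{proof}
Let $\mu$ be a quasi-measure, let $U$ and $V$ be open, and let $F\subseteq U\cup V$ be closed. The closed sets $X\setminus U$, $F$ and $X\setminus V$ have empty intersection. Let $A$ be their union and $v\colon A\to\R/\Z$ a nerve map.

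Since $H^2(X,A;\Q)=0$, the restriction $H^1(X;\Z)\to H^1(A;\Z)$ becomes surjective after tensoring with $\Q$, so its cokernel is a torsion group. Thus $mv$ is homotopic to the restriction of a map on $X$ for some $m\geq 1$. By Borsuk's homotopy extension theorem, $mv$ itself extends over $X$. Proposition~\ref{prop:three} now gives
\[(1-\mu(U))+\mu(F)+(1-\mu(V))\leq 2,\]
that is, $\mu(F)\leq\mu(U)+\mu(V)$. Taking the supremum over $F$ shows that $\mu$ is subadditive on open sets, and Proposition~\ref{prop:rep} applies.
\end{proof}

As $\dim_\Q X\leq\dim X$, this contains the Wheeler--Shakhmatov theorem for compact spaces, which was not used in the proof.

\begin{exa}
For each prime $p$, the Pontryagin surface $\Pi_p$ is a compact metrizable space with $\dim\Pi_p=2$ and $\dim_\Q\Pi_p=1$ (Example~1.9 in~\cite{D05}). Hence all quasi-states on $\Pi_p$ are linear. \qed
\end{exa}

\begin{cor}\label{cor:alldim}
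For each $n\in\{2,3,\ldots,\infty\}$ there is a Peano continuum of covering dimension $n$ on which every quasi-state is linear.
\end{cor}
\begin{proof}
For each finite $n\geq 2$, Dranishnikov's realization theorem (see~\cite{D05}) provides a compact metrizable space $Y_n$ with $\dim Y_n=n$ and $\dim_\Q Y_n=1$. Let $Y_\infty$ be the one-point compactification of their disjoint union.

Given $n$, attach $[0,1]$ to $Y_n$ along a surjection from the Cantor set onto $Y_n$. The resulting space $X$ is a Hausdorff image of $[0,1]$, hence a Peano continuum, and it is the union of $Y_n$ and countably many arcs. The sum theorems give $\dim X=n$ and $\dim_\Q X=1$, so Theorem~\ref{thm:rational} applies.
\end{proof}

\section{Hereditarily indecomposable spaces}\label{sec:hi}

A compact Hausdorff space is \emph{hereditarily indecomposable} if, of any two intersecting subcontinua, one contains the other. The \emph{oscillation} of a function on a set is the diameter of the image of that set.

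\begin{lem}\label{lem:approx}
Let $\zeta$ be a quasi-state with quasi-measure $\mu$. Let $F_1,\ldots,F_n$ be disjoint closed sets with $\sum_i\mu(F_i)\geq 1-\varepsilon$, and let $x_i\in F_i$. If $h\in C(X)$ has oscillation at most $\delta$ on each $F_i$, then
\[\Bigl|\zeta(h)-\sum_i\mu(F_i)h(x_i)\Bigr|\leq\delta+\varepsilon\|h\|.\]
\end{lem}
\begin{proof}
Put $M=\|h\|$, and let $c_i$ be the minimum of $h+M$ on $F_i$. The set where $h+M\geq t$ has quasi-measure at least $\sum_{c_i\geq t}\mu(F_i)$. Integrating over $t\geq 0$ gives
\[\zeta(h)+M\geq\sum_i\mu(F_i)c_i\geq\sum_i\mu(F_i)h(x_i)+(1-\varepsilon)M-\delta.\]
This is one of the two required inequalities. The other follows by replacing $h$ with $-h$.
\end{proof}

\begin{thm}\label{thm:hi}
If $X$ is hereditarily indecomposable then every quasi-state on $X$ is linear.
\end{thm}
\begin{proof}
Let $\zeta$ be a quasi-state with quasi-measure $\mu$. It is homogeneous, so we must prove additivity. Fix $f,g\in C(X)$ and $0<\varepsilon<1$.

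For $s\in[0,1]$, write $\pi_s\colon X\to T_s$ for the monotone factor of $g+sf$. Let $O_s$ be the set of $t\in T_s$ such that $f$ has oscillation less than $\varepsilon$ on $\pi_s^{-1}(t)$. On such a fiber $g$ also has oscillation less than $\varepsilon$, since $g+sf$ is constant there. Call an open set $W\subseteq T_s$ \emph{small} if both $f$ and $g$ have oscillation less than $\varepsilon$ on $\pi_s^{-1}(W)$. As $\pi_s$ is a closed map, $O_s$ is the union of the small sets. In particular,
\[Z_s=X\setminus\pi_s^{-1}(O_s)\]
is closed.

We claim that $Z_s\cap Z_{s'}=\emptyset$ for $s\neq s'$. For any $x\in X$, the fibers of $\pi_s$ and $\pi_{s'}$ through $x$ are intersecting continua, so one contains the other. Both $g+sf$ and $g+s'f$ are constant on the smaller one, and hence so is $f$. Thus $x\notin Z_s$ or $x\notin Z_{s'}$.

There are infinitely many $s$, so by additivity we can choose one with $\mu(Z_s)<\varepsilon$. Since $\dim T_s\leq 1$, Theorem~\ref{thm:rational} shows that $\nu=\mu\circ\pi_s^{-1}$ is a measure, and $\nu(O_s)>1-\varepsilon$. By regularity, some finite union of small sets has measure greater than $1-\varepsilon$. Partition this union into finitely many Borel sets, each contained in a small set, and approximate these from within. We obtain disjoint non-empty compact sets $E_1,\ldots,E_n$, each contained in a small set, with $\sum_i\nu(E_i)>1-\varepsilon$.

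Apply Lemma~\ref{lem:approx} to $f$, $g$ and $f+g$, using the sets $F_i=\pi_s^{-1}(E_i)$ and the same points $x_i$ each time. The sums cancel, leaving
\[|\zeta(f+g)-\zeta(f)-\zeta(g)|\leq 4\varepsilon+2\varepsilon(\|f\|+\|g\|).\]
As $\varepsilon$ was arbitrary, $\zeta$ is additive.
\end{proof}

\begin{cor}
For each integer $n\geq 1$ there is a continuum $X\subseteq\R^{n+1}$ on which every quasi-state is linear, and such that $\dim_G X=n$ for every abelian group $G\neq 0$.
\end{cor}
\begin{proof}
Bing~\cite{Bi51} constructed an $n$-dimensional hereditarily indecomposable continuum in $\R^{n+1}$. Every $n$-dimensional compact subset of $\R^{n+1}$ has cohomological dimension $n$ for all non-zero coefficient groups (Theorem~1.10 in~\cite{D05}).
\end{proof}

\section{Linked families and simple quasi-states}\label{sec:linked}

We now turn to the existence of non-linear quasi-states. A non-empty family of subcontinua of $X$ is \emph{linked} if any two of its members intersect. A \emph{triangle} is a linked family of three continua with no common point.

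\begin{lem}\label{lem:linked}
Let $\calL$ be a linked family such that each $f\in C(X)$ is constant on some member of $\calL$, and let $\zeta(f)$ be that constant. Then $\zeta$ is a well-defined simple quasi-state. If $\calL$ contains a triangle then $\zeta$ is not linear.
\end{lem}
\begin{proof}
The constant is unique because $\calL$ is linked. If $f$ is constant on a member then so is $\theta\circ f$, hence $\zeta(\theta\circ f)=\theta(\zeta(f))$. Since $\zeta(f)$ is a value of $f$, it follows that $\zeta$ is a simple quasi-state. Given a triangle $C_1,C_2,C_3$ in $\calL$, choose $h_1+h_2+h_3=1$ with $h_j=0$ on $C_j$. Then $\zeta(h_j)=0$ for each $j$, whereas $\zeta(1)=1$.
\end{proof}

A compact Hausdorff space is \emph{hereditarily unicoherent} if the intersection of any two subcontinua is connected or empty. Such spaces have the following well-known Helly property.

\begin{lem}\label{lem:helly}
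In a hereditarily unicoherent space, every linked family has a common point.
\end{lem}
\begin{proof}
If $C_1,C_2,C_3$ are members, then the connected set $C_1\cap(C_2\cup C_3)$ is the union of the non-empty closed sets $C_1\cap C_2$ and $C_1\cap C_3$, so these sets meet. Replacing two members by their intersection therefore gives a linked family again. The claim follows by induction for finite families, and then by compactness in general.
\end{proof}

\begin{lem}\label{lem:class}
Let $f\in C(X)$, and let $P,Q\subseteq T_f$ be continua whose intersection is non-empty and disconnected. For each abelian group $G\neq 0$ there is a non-zero class in $H^1(X;G)$ which vanishes on $\pi_f^{-1}(Q)$.
\end{lem}
\begin{proof}
Consider the Mayer--Vietoris sequence with coefficients in $G$,
\[H^0(P)\oplus H^0(Q)\to H^0(P\cap Q)\to H^1(P\cup Q)\to H^1(P)\oplus H^1(Q).\]
The image of the first map consists of the constant functions, so this map is not surjective. Hence there is a non-zero class on $P\cup Q$ which vanishes on $Q$. It extends over $T_f$ because $\dim T_f\leq 1$, and the pullback of the extension to $X$ is non-zero because $\pi_f$ is monotone.
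\end{proof}

\begin{thm}\label{thm:acyclic}
If $H^1(X;G)=0$ for some abelian group $G\neq 0$, then the following are equivalent:
\begin{enumerate}
\item $X$ is hereditarily unicoherent,
\item every simple quasi-state on $X$ is linear,
\item $X$ contains no triangle.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{lem:class}, each space $T_f$ is hereditarily unicoherent.

($1\Rightarrow 2$). Let $\zeta$ be simple, with quasi-measure $\mu$. For $f\in C(X)$, the image of $\mu$ on $T_f$ is a two-valued measure by Theorem~\ref{thm:rational}, so it is the point mass at some $t$. The continuum $C_f=\pi_f^{-1}(t)$ has $\mu(C_f)=1$, and $f$ is equal to $\bar f(t)=\zeta(f)$ on it. The continua $C_f$ form a linked family by additivity. Lemma~\ref{lem:helly} provides a common point, and $\zeta$ is evaluation at that point.

($2\Rightarrow 3$). Suppose there is a triangle, and extend it to a maximal linked family $\calL$. Given $f\in C(X)$, the continua $\pi_f(C)$ with $C\in\calL$ have a common point $t$, by Lemma~\ref{lem:helly} applied in $T_f$. The continuum $\pi_f^{-1}(t)$ meets every member of $\calL$, so it belongs to $\calL$ by maximality, and $f$ is constant on it. Lemma~\ref{lem:linked} yields a non-linear simple quasi-state.

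($3\Rightarrow 1$). Suppose $P,Q\subseteq X$ are continua and $P\cap Q$ is the union of disjoint non-empty closed sets $A_0$ and $A_1$. Choose $f\in C(X)$ equal to $0$ on $A_0$ and to $1$ on $A_1$. On the connected set $\pi_f(P)\cap\pi_f(Q)$ the function $\bar f$ takes the values $0$ and $1$, so it takes the value $\frac12$ at some point $t$. Then $P$, $Q$ and $\pi_f^{-1}(t)$ form a triangle.
\end{proof}

The implication ($1\Rightarrow 2$) did not use the hypothesis on cohomology. We do not know whether all quasi-states, simple or not, are linear on every hereditarily unicoherent space. Theorem~\ref{thm:hi} is a special case.

\section{Peano continua with finite first Betti number}\label{sec:peano}

When $X$ is a square and $K$ is its boundary, the next construction gives Aarnes's example from~\cite{A91}.

\begin{prop}\label{prop:relative}
Let $K\subseteq X$ be a continuum such that the restriction $H^1(X;\Q)\to H^1(K;\Q)$ is injective. If some arc $J\subseteq X$ meets $K$ exactly in its two endpoints, then $X$ carries a non-linear simple quasi-state.
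\end{prop}
\begin{proof}
Split $J$ at an inner point $p$ into two arcs $J_1$ and $J_2$. Let $\calD$ be the family of continua which contain $p$ and meet $K$. Let $\calL$ be the family of continua which meet $K$ and meet every member of $\calD$. Then $K,J_1,J_2$ is a triangle in $\calL$. We check the hypotheses of Lemma~\ref{lem:linked}.

Let $C,C'\in\calL$. Both meet $J_1$, because $J_1\in\calD$. Let $I$ be the part of $J_1$ from $p$ to the first point of $C\cup C'$, and assume without loss of generality that this point is in $C$. Then $I\cup C\in\calD$, so $C'$ meets $I\cup C$. Since $I\cap C'\subseteq C$, it meets $C$. Therefore $\calL$ is linked.

Next, let $f\in C(X)$. This time let $I$ be the part of $J_1$ from $p$ to the first point $x$ with $\pi_f(x)\in\pi_f(K)$. Put $t=\pi_f(x)$ and $C=\pi_f^{-1}(t)$. The continuum $C$ meets $K$, and $f$ is constant on it. Suppose that $C$ misses some $D\in\calD$, so that $t\notin\pi_f(D)$. The continua $P=\pi_f(I)$ and $Q=\pi_f(K\cup D)$ satisfy
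\[P\cap Q=\{t\}\cup\bigl(P\cap\pi_f(D)\bigr).\]
The two closed sets on the right are disjoint, and the second contains $\pi_f(p)$. By Lemma~\ref{lem:class}, some non-zero class in $H^1(X;\Q)$ vanishes on $\pi_f^{-1}(Q)\supseteq K$, contrary to our assumption. Therefore $C\in\calL$.
\end{proof}

\begin{thm}\label{thm:peano}
Let $X$ be a Peano continuum such that $H^1(X;\Q)$ is finite-dimensional. The following are equivalent:
\begin{enumerate}
\item $\dim X\leq 1$,
\item every quasi-state on $X$ is linear,
\item every simple quasi-state on $X$ is linear.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{thm:rational} gives ($1\Rightarrow 2$), and ($2\Rightarrow 3$) is trivial. Assume $\dim X\geq 2$. We will find $K$ and $J$ as in Proposition~\ref{prop:relative}.

If $u\colon X\to\R/\Z$ is not null-homotopic, then by the lifting criterion it has non-zero degree on some loop. Divide the loop into finitely many paths, each of which $u$ sends into a proper subarc of the circle. Replace each path by an arc or a point within its image, keeping the endpoints. This does not change the degree. Hence each non-zero class in $H^1(X;\Q)$ remains non-zero on some finite union of arcs. As $H^1(X;\Q)$ is finite-dimensional and $X$ is arcwise connected, there is a non-empty connected finite union of arcs $K_0$ for which $H^1(X;\Q)\to H^1(K_0;\Q)$ is injective.

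Since $X$ is an image of $[0,1]$, the open set $X\setminus K_0$ is a countable union of Peano continua. By the sum theorem, one of them has dimension at least two. It is then not a dendrite, so it contains a simple closed curve $S$. Choose an arc $I$ from $K_0$ to $S$ which meets $S$ only in its last point, and an arc $A\subseteq S$ containing that point. Then $K=K_0\cup I\cup A$ and the closure $J$ of $S\setminus A$ are as required.
\end{proof}

In particular, the converse of the Wheeler--Shakhmatov theorem holds for connected compact metrizable absolute neighborhood retracts, and any Peano continuum as in Corollary~\ref{cor:alldim} has infinite first Betti number.

\section{Torsion coefficients do not force linearity}\label{sec:torsion}

The space in the next proposition comes from the standard Pontryagin-type construction of compacta with prescribed cohomological dimensions (see~\cite{D05}). We include the details because we need control of its first cohomology.

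\begin{prop}\label{prop:torsion}
There is a metrizable continuum $X$ which carries a non-linear simple quasi-state and satisfies $\dim_G X\leq 1$ for every torsion abelian group $G$.
\end{prop}
\begin{proof}
Let $p_0,p_1,\ldots$ be a sequence of primes in which each prime occurs infinitely often. Let $M_p$ be the complex obtained by attaching a disk to a circle along the $p$-fold covering map. It is connected, and $H^1(M_p;\Q)=0$.

We define two-dimensional compact polyhedra $X_n$, each with a fixed metric, and maps $X_{n+1}\to X_n$. Let $X_0$ be a $2$-simplex. Given $X_n$, triangulate it so finely that the images of its simplices in $X_0,\ldots,X_n$ have diameter less than $2^{-n}$. To form $X_{n+1}$, remove the interior of each $2$-simplex $\sigma$, and attach a cylinder joining $\partial\sigma$ homeomorphically to the circle in a new copy of $M_{p_n}$. Collapsing each of these copies to a point turns the cylinders into cones, and so defines a map $X_{n+1}\to X_n$ which is the identity on the $1$-skeleton. Let $X$ be the inverse limit, with projections $r_n\colon X\to X_n$.

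Each fiber of $X_{n+1}\to X_n$ is a point or a copy of $M_{p_n}$. The Vietoris--Begle theorem gives $H^1(X_n;\Q)=0$ for all $n$, and hence $H^1(X;\Q)=0$. The preimage under $r_0$ of a continuum is an inverse limit of continua, and so is a continuum. Since $r_0$ is surjective, the preimages of the three sides of $X_0$ form a triangle. By Theorem~\ref{thm:acyclic}, $X$ carries a non-linear simple quasi-state.

Next, fix a prime $p$, a closed set $A\subseteq X$, and a map $\alpha\colon A\to K(\Z/p,1)$. As $A$ is the inverse limit of the sets $r_k(A)$, the map $\alpha$ is homotopic to $\beta\circ r_k|_A$ for some $k$ and some map $\beta$ defined on a neighborhood $N$ of $r_k(A)$ in $X_k$. Let $A_n\subseteq X_n$ be the union of the closed simplices which meet $r_n(A)$. Choose $n\geq k$ with $p_n=p$, and so large that $A_n$ maps into $N$. Then $\beta$ induces a map on $A_n$, which we extend over the $1$-skeleton of $X_n$.

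This map pulls back to the part of $X_{n+1}$ lying over $A_n$ and the $1$-skeleton. It extends over each remaining cylinder and copy of $M_p$, because the $p$-th power of every loop in $K(\Z/p,1)$ is null-homotopic. Composing with $r_{n+1}$ and using the homotopy extension theorem, we see that $\alpha$ extends over $X$. Therefore $\dim_{\Z/p}X\leq 1$.

We now have $H^2(X,A;\Z/p)=0$ for all primes $p$ and closed sets $A$. The exact coefficient sequences give $H^2(X,A;G)=0$ for finite $G$, and direct limits give the same for all torsion groups.
\end{proof}

\begin{thm}
The following are equivalent for every abelian group $G$ and every integer $n\geq 1$:
\begin{enumerate}
\item every quasi-state on every compact Hausdorff space $X$ with $\dim_G X\leq n$ is linear,
\item $n=1$ and $G$ is not a torsion group.
\end{enumerate}
\end{thm}
\begin{proof}
($1\Rightarrow 2$). The square excludes $n\geq 2$, and Proposition~\ref{prop:torsion} excludes torsion groups.

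($2\Rightarrow 1$). If $\dim_G X\leq 1$ and $A\subseteq X$ is closed, then
\[H^2(X,A;G\otimes\Q)\cong H^2(X,A;G)\otimes\Q=0.\]
The vector space $G\otimes\Q$ is non-zero, so it has $\Q$ as a direct summand. Hence $\dim_\Q X\leq 1$, and Theorem~\ref{thm:rational} applies.
\end{proof}

\begin{thebibliography}{Whe95}

\bibitem[Aar69]{A69}
J.~F. Aarnes.
Physical states on a $C^*$-algebra.
\emph{Acta Math.}, 122:161--172, 1969.

\bibitem[Aar91]{A91}
J.~F. Aarnes.
Quasi-states and quasi-measures.
\emph{Adv. Math.}, 86:41--67, 1991.

\bibitem[Aar93]{A93}
J.~F. Aarnes.
Pure quasi-states and extremal quasi-measures.
\emph{Math. Ann.}, 295:575--588, 1993.

\bibitem[Aar95]{A95}
J.~F. Aarnes.
Construction of non-subadditive measures and discretization of Borel measures.
\emph{Fund. Math.}, 147:213--237, 1995.

\bibitem[Bin51]{Bi51}
R.~H. Bing.
Higher-dimensional hereditarily indecomposable continua.
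\emph{Trans. Amer. Math. Soc.}, 71:267--273, 1951.

\bibitem[But26]{Bu26}
S.~V. Butler.
Image transformations, Markov operators, and sample median.
arXiv:2605.03130, 2026.

\bibitem[Dra05]{D05}
A.~N. Dranishnikov.
Cohomological dimension theory of compact metric spaces.
arXiv:math/0501523, 2005.

\bibitem[Eng89]{E89}
R.~Engelking.
\emph{General Topology}.
Heldermann, 1989.

\bibitem[Eng95]{E95}
R.~Engelking.
\emph{Theory of Dimensions, Finite and Infinite}.
Heldermann, 1995.

\bibitem[EP06]{EP06}
M.~Entov and L.~Polterovich.
Quasi-states and symplectic intersections.
\emph{Comment. Math. Helv.}, 81:75--99, 2006.

\bibitem[GL99]{GL99}
D.~J. Grubb and T.~LaBerge.
Spaces of quasi-measures.
\emph{Canad. Math. Bull.}, 42:291--297, 1999.

\bibitem[Gru00]{G00}
D.~J. Grubb.
Signed quasi-measures and dimension theory.
\emph{Proc. Amer. Math. Soc.}, 128:1105--1108, 2000.

\bibitem[JR03]{JR03}
{\O}.~Johansen and A.~B. Rustad.
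The homology of spaces of simple topological measures.
\emph{Fund. Math.}, 177:19--43, 2003.

\bibitem[Knu96]{K96}
F.~F. Knudsen.
Topology and the construction of extreme quasi-measures.
\emph{Adv. Math.}, 120:302--321, 1996.

\bibitem[LS96]{LS96}
M.~Levin and Y.~Sternfeld.
Monotone basic embeddings of hereditarily indecomposable continua.
\emph{Topology Appl.}, 68:241--249, 1996.

\bibitem[Spa66]{S66}
E.~H. Spanier.
\emph{Algebraic Topology}.
McGraw-Hill, 1966.

\bibitem[Whe95]{W95}
R.~F. Wheeler.
Quasi-measures and dimension theory.
\emph{Topology Appl.}, 66:75--92, 1995.

\end{thebibliography}

\end{document}
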